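\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Norm-Continuous Unital Dilations of Completely Positive Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaebler proved that a CP$_0$-semigroup on a W$^*$-algebra with separable predual has a unital strong dilation which is continuous in the ultraweak topology. We show that, on any W$^*$-algebra, such a dilation can be made continuous in \emph{norm} on any prescribed separable set of elements satisfying an evident necessary condition. We also obtain a dilation with the best possible H\"older exponents. It follows that every point-norm continuous semigroup of unital completely positive maps on a separable or commutative unital C$^*$-algebra has a unital strong dilation to a point-norm continuous endomorphism semigroup, and is the compression of a point-norm continuous automorphism group. For arbitrary C$^*$-algebras this is false: we construct a semigroup with no point-norm continuous dilation of any kind.
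\end{abstract}

\maketitle

\section*{Preface: Background and Terminology}

We assume the basic theory of operator algebras and completely positive maps. A W$^*$-algebra is called \textbf{separable} when its predual is. For C$^*$-algebras, and for sets of elements, the word refers to the norm. Inner products are linear in the second variable, and $vw^*$ is the operator $u\mapsto\la w,u\ra v$. Integrals with values in a W$^*$-algebra are ultraweak. The letter $C$ denotes an absolute constant which may change from line to line.

Apart from the dilation theorem quoted as Theorem \ref{thm:BS}, we rely on three standard facts.
\begin{itemize}
\item If a semigroup of normal contractions on a W$^*$-algebra has ultraweakly continuous orbits, then its preadjoint has norm-continuous orbits. If the maps are $*$-endomorphisms, the orbits in the algebra are strongly continuous.
\item \textbf{Phillips's lemma} \cite{Phillips}: if $\mu_n$ are bounded finitely additive measures on the power set of $\mathbb N$ and $\mu_n(G)\to0$ for every $G\subset\mathbb N$, then $\sum_k|\mu_n(\{k\})|\to0$.
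\item \textbf{Hilbert's inequality}: the matrix $\big((k+l+1)^{-1}\big)_{k,l\ge0}$ has norm $\pi$ on $\ell^2$.
\end{itemize}

\section{Introduction to Norm-Continuous Dilations}

\subsection{Semigroups and Dilations}

Our terminology follows \cite{Gthesis}.

\begin{definition}
A \textbf{CP$_0$-semigroup} on a unital C$^*$-algebra (resp.\ W$^*$-algebra) is a semigroup $\{\phi_t\}_{t\ge0}$ of unital (normal) completely positive maps, with $\phi_0=\id$, whose orbits $t\mapsto\phi_t(a)$ are continuous in norm (resp.\ ultraweakly). It is an \textbf{E$_0$-semigroup} if every $\phi_t$ is multiplicative.
\end{definition}

\begin{definition}
A \textbf{dilation} of $(A,\phi)$ is a tuple $(\Aa,i,\E,\sigma)$, where $\Aa$ is a C$^*$-algebra, $i:A\to\Aa$ an injective $*$-homomorphism, $\E:\Aa\to A$ a completely positive map, and $\sigma$ a semigroup of $*$-endomorphisms of $\Aa$ with $\sigma_0=\id$, such that
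\[
\E\circ\sigma_t\circ i=\phi_t\qquad(t\ge0).
\]
It is \textbf{strong} if $\E\circ\sigma_t=\phi_t\circ\E$, and \textbf{unital} if $i(\one)=\one$. It is an \textbf{E$_0$-dilation} if $\sigma$ is an E$_0$-semigroup in the same category as $\phi$. In the W$^*$ case we then also require $i$ and $\E$ to be normal.
\end{definition}

\subsection{Moduli of Continuity}

The semigroup $\phi$ limits how regular the paths $t\mapsto\sigma_t(i(a))$ can be.

\begin{definition}
For a CP$_0$-semigroup $\phi$ and an element $a$, let
\begin{align*}
D_t(a)&=\phi_t(a^*a)-\phi_t(a^*)a-a^*\phi_t(a)+a^*a,\\
m_a(t)&=\sup_{0\le s\le t}\max\big(\|D_s(a)\|,\|D_s(a^*)\|\big)^{1/2}.
\end{align*}
We call $m_a$ the \textbf{modulus} of $a$. We say that $a$ is a \textbf{Feller element} if $m_a(t)\to0$ as $t\to0$.
\end{definition}

We can write $D_t(a)$ as a sum of two positive terms:
\begin{equation}\label{eq:variance}
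D_t(a)=\big[\phi_t(a^*a)-\phi_t(a)^*\phi_t(a)\big]+|\phi_t(a)-a|^2.
\end{equation}
Hence $a$ is Feller iff $\|\phi_t(b)-b\|\to0$ for $b=a,\,a^*a,\,aa^*$. In the C$^*$ case every element is Feller. If $a$, $a^*a$ and $aa^*$ lie in the domain of the generator, then $m_a(t)=O(t^{1/2})$.

In a unital dilation, $i(A)$ lies in the multiplicative domain of $\E$, so that $\E\big(|\sigma_s(i(a))-i(a)|^2\big)=D_s(a)$. Every unital dilation therefore satisfies
\begin{equation}\label{eq:lower}
m_a(t)\le\sup_{0\le s\le t}\|\sigma_s(i(a))-i(a)\|.
\end{equation}
In particular, only Feller elements can have norm-continuous paths.

\begin{example}
Consider the Markov chain which jumps between two states at rate one, and let $a=(1,0)\in\mathbb C^2$. Then $D_t(a)=\frac12(1-e^{-2t})\one$, so no path of $a$ is better than H\"older continuous of order $\frac12$. The elements $\sigma_t(i(a))$ are projections, and distinct commuting projections are at distance one. So no commutative dilation of this chain is norm-continuous, whatever path space is used. We shall see that a noncommutative dilation attains the exponent $\frac12$.
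\end{example}

\subsection{Survey of Extant Results}

Dilations of general CP$_0$-semigroups were obtained by Bhat \cite{Bhat} for $B(H)$, and then for von Neumann algebras in \cite{BhatSkeide}, \cite{MuhlySolel} and \cite{Arveson}. These dilations are not unital. They are also not norm-continuous unless $\phi$ is already multiplicative, because the projections $\sigma_t(i(\one))$ increase with $t$. The C$^*$-version in \cite{BhatSkeide} is continuous in the strict topology of a Hilbert module.

Quantum stochastic calculus gives unital dilations for generators of special form; see \cite{HP} and, for certain unbounded generators on C$^*$-algebras, \cite{BeltonWills}. The free calculus of \cite{KummererSpeicher} and \cite{SkeideFock} is the closest precedent for our results, since free stochastic integrals are continuous in operator norm. It applies to bounded generators of Christensen--Evans form.

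Sauvageot \cite{Sauvageot} constructed unital strong dilations on C$^*$-algebras with no continuity in time. Gaebler \cite{Gthesis}, \cite{Gjfa} deduced that every CP$_0$-semigroup on a separable W$^*$-algebra has a unital strong E$_0$-dilation on a separable W$^*$-algebra. In \cite[\S5.1]{Gthesis} he shows that Sauvageot's dilation is discontinuous in norm, and considers a noncommutative Skorohod space as a possible remedy before turning to the ultraweak topology. We know of no earlier theorem giving norm-continuous dilations for general generators.

The present paper establishes the following.
\begin{enumerate}
\item Gaebler's theorem holds for every W$^*$-algebra, with norm-continuous paths for any prescribed separable set of Feller elements. One dilation realizes, for all elements at once, the H\"older exponents permitted by \eqref{eq:lower} (Theorem \ref{thm:W}).
\item Every CP$_0$-semigroup on a separable or commutative unital C$^*$-algebra has a unital strong E$_0$-dilation in the C$^*$ sense (Theorem \ref{thm:C}). It also has a point-norm continuous dilation to an automorphism group (Corollary \ref{cor:group}).
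\item For general C$^*$-algebras no point-norm continuous dilation need exist, even a non-unital or non-strong one (Theorem \ref{thm:no}). In the separable case one cannot also ask for a covariant filtration (Proposition \ref{prop:filtration}).
\end{enumerate}

\section{A Preliminary Dilation}\label{sec:prelim}

\subsection{Introduction}

In this section and the next, $\phi$ is a CP$_0$-semigroup on a W$^*$-algebra $\A$. We start from the following theorem of Bhat and Skeide \cite{BhatSkeide}. See \cite{MarkiewiczShalit} for a continuity property used in its proof, and \cite{MuhlySolel}, \cite{Arveson} for the separable case.

\begin{theorem}\label{thm:BS}
There exist a W$^*$-algebra $\B^\circ$, separable if $\A$ is, an E$_0$-semigroup $\theta^\circ$ on $\B^\circ$, and a projection $e\in\B^\circ$ with $e\B^\circ e=\A$, such that $\theta^\circ_t(e)\ge e$ and $e\,\theta_t^\circ(a)\,e=\phi_t(a)$ for all $t\ge0$ and $a\in\A$.
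\end{theorem}

\subsection{Making the Embedding Unital}

Fix a normal state $\omega$ on $\A$. Let $\B=\B^\circ\bar\otimes\A$ and $\theta_t=\theta_t^\circ\otimes\id$. Define normal unital $*$-homomorphisms $\kappa,j:\A\to\B$ and a normal unital completely positive map $\F:\B\to\A$ by
\[
\kappa(a)=\one\otimes a,\qquad j(a)=a\otimes\one+(\one-e)\otimes a,\qquad \F(x\otimes b)=\omega(b)\,exe.
\]
We also write
\[
p=e\otimes\one,\qquad p_t=\theta_t(p),\qquad j_t=\theta_t\circ j,\qquad k_t(a)=j_t(a)p_t=\theta^\circ_t(a)\otimes\one.
\]

\begin{lemma}\label{lem:prelim}\
\begin{enumerate}
\item $\F\theta_t=\phi_t\F$, $\F j=\id$, $\theta_t\kappa=\kappa$, and $\F(x)=\F(pxp)$.
\item The projections $p_t$ increase and are strongly continuous, and $p_t$ commutes with $j_t(\A)$. For $r\le s$ we have $p_rj_s(a)p_r=k_r(\phi_{s-r}(a))$.
\item For $r\le s$ we have $\|(j_s(a)-j_r(a))p_r\|\le m_a(s-r)$. The function $m_a$ is subadditive.
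\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta_t^\circ(e)\ge e$, we have $e\theta^\circ_t(x)e=e\theta_t^\circ(exe)e=\phi_t(exe)$. This gives the first identity in (1), and the others are immediate.

Assertion (2) is clear for $r=0$, and follows in general by applying $\theta_r$.

Expanding the square and using (2) gives $\|(j_t(a)-j(a))p\|^2=\|D_t(a)\|$. Applying $\theta_r$ gives the inequality in (3). Subadditivity then follows from the triangle inequality and $p\le p_r$.
\end{proof}

\begin{remark}
Part (1) says that $(\B,j,\F,\theta)$ is a unital strong E$_0$-dilation. So Gaebler's theorem, even without separability, is a short consequence of Theorem \ref{thm:BS}. The work in what follows concerns the norm.
\end{remark}

\section{Norm Continuity in W$^*$-Dilations}

\subsection{Introduction}

The identity $\E\sigma_t=\phi_t\E$ does not mention the embedding. Once it holds, we may use any embedding $i$ with $\E i=\id$.

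We first enlarge $\B$ so that it contains a copy of $\A$ which is fixed by the dynamics, but on which $\E$ has the wrong values. We then move this copy by an infinite product of unitaries. Each unitary has a Lipschitz orbit and nearly commutes with the Feller elements. This way of absorbing one representation into another is modeled on Voiculescu's theorem \cite{Voiculescu} and on approximate intertwining arguments, although we use neither.

\subsection{An Invariant Copy of the Algebra}

Represent $\B$ faithfully and normally on a Hilbert space $\mathcal H$. Let $K=\mathbb C\Omega\oplus L^2(0,\infty)$, and let $S_t$ be the isometry of $K$ which fixes $\Omega$ and translates $L^2(0,\infty)$ to the right by $t$. Put $\N=\B\bar\otimes B(K)$ and $\chi_t=\one\otimes(\one-S_tS_t^*)$.

For $a\in\A$, let $\rho(a)$ act as $\kappa(a)$ on $\mathcal H\otimes\Omega$, and as multiplication by $s\mapsto j_s(a)$ on $L^2((0,\infty),\mathcal H)$. Its slice by vectors $v,w\in K$ is
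\begin{equation}\label{eq:slice}
\rho_{v,w}(a)=\la v,\Omega\ra\la\Omega,w\ra\,\kappa(a)+\int_0^\infty\overline{v(s)}w(s)\,j_s(a)\,ds.
\end{equation}
These slices lie in $\B$. They are normal in $a$, because the preadjoint of $\theta$ has norm-continuous orbits. Hence $\rho:\A\to\N$ is a normal unital $*$-homomorphism, and its range commutes with each $\chi_t$.

Now define
\begin{gather*}
\Aa=\A\oplus\N,\qquad R(a)=(a,\rho(a)),\qquad \E(a,x)=\F\big((\id\otimes\la\Omega,\cdot\,\Omega\ra)(x)\big),\\
\beta_t(x)=(\one\otimes S_t)\,(\theta_t\otimes\id)(x)\,(\one\otimes S_t)^*,\qquad
\sigma_t(a,x)=\big(a,\ \beta_t(x)+\rho(a)\chi_t\big).
\end{gather*}
We identify $\N$ with the ideal $0\oplus\N$ of $\Aa$. In particular,
\[
\sigma_t(y\otimes vw^*)=\theta_t(y)\otimes(S_tv)(S_tw)^*\qquad(y\in\B,\ v,w\in K).
\]

\begin{lemma}\label{lem:sigma}
The family $\sigma$ is an E$_0$-semigroup on $\Aa$, and it satisfies $\E\sigma_t=\phi_t\E$ and $\sigma_tR=R$.
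\end{lemma}

\begin{proof}
The maps $x\mapsto\beta_t(x)$ and $a\mapsto\rho(a)\chi_t$ are normal $*$-homomorphisms with complementary units $\one-\chi_t$ and $\chi_t$. So $\sigma_t$ is a normal unital $*$-endomorphism.

From \eqref{eq:slice} we obtain $\beta_t(\rho(a))=\rho(a)(\one-\chi_t)$, which says that $\sigma_tR=R$. Together with $\beta_s\beta_t=\beta_{s+t}$ and $\beta_s(\chi_t)=\chi_{s+t}-\chi_s$, it also gives the semigroup law.

The orbits are ultraweakly continuous, since those of $\theta_t\otimes\id$ are and since $S_t$ and $S_t^*$ are strongly continuous. Finally, $S_t^*\Omega=\Omega$ and $\chi_t$ vanishes on $\mathcal H\otimes\Omega$, so $\E\sigma_t=\phi_t\E$ follows from $\F\theta_t=\phi_t\F$.
\end{proof}

\begin{lemma}\label{lem:commutator}
If $r\ge0$ and $v,w\in L^2(0,\infty)$ are supported in $[r,r+d]$, then
\[
\big\|[R(a),\,p_r\otimes vw^*]\big\|\le2\|v\|\|w\|\,m_a(d).
\]
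\end{lemma}

\begin{proof}
By Lemma \ref{lem:prelim}(3), the operator $(\rho(a)-j_r(a)\otimes\one)(p_r\otimes vw^*)$ has norm at most $\|v\|\|w\|m_a(d)$. Using $a^*$, we get the same bound for the product in the opposite order. Since $j_r(a)\otimes\one$ commutes with $p_r\otimes vw^*$, the result follows.
\end{proof}

\subsection{Construction of the Embedding}

\begin{definition}
A \textbf{scale} is a sequence $(\delta_n)_{n\ge1}$ of positive numbers with $\delta_{n+1}\le\delta_n/2$. The \textbf{dyadic scale} is $\delta_n=2^{-n}$.
\end{definition}

Fix once and for all a function $f\in C_c^1(1,2)$ with $\|f\|_2=1$. Given a scale, let $f_0=\Omega$ and $f_n(s)=\delta_n^{-1/2}f(s/\delta_n)$ for $n\ge1$. These vectors are orthonormal in $K$. For $n\ge0$ define
\begin{gather*}
g_n=\frac1{\delta_{n+1}}\int_0^{\delta_{n+1}}p_r\,dr,\qquad
Z_n=\frac\pi2\,g_n\otimes(f_{n+1}f_n^*-f_nf_{n+1}^*),\\
u_n=\exp Z_n,\qquad W_n=u_0^*u_1^*\cdots u_{n-1}^*,\qquad i_n(a)=W_nR(a)W_n^*.
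\end{gather*}
The exponential is taken in $\Aa$. Each $Z_n$ is skew-adjoint, so the $u_n$ and $W_n$ are unitary. Note that $g_np=p$ and $g_np_{\delta_{n+1}}=g_n$.

\begin{proposition}\label{prop:embedding}
For every $a\in\A$, the sequence $i_n(a)$ converges ultraweakly to an element $i(a)$. The tuple $(\Aa,i,\E,\sigma)$ is a unital strong E$_0$-dilation of $\phi$.
\end{proposition}

\begin{proof}
Let $q=p\otimes\Omega\Omega^*$.
\begin{enumerate}
\item We show that $W_n$ converges strongly to an isometry $W$ with $WW^*=\one-q$. The $u_n$ commute with every $p_\delta\otimes\one$, $\delta\geq 0$, so we may work on the two sides of $p\otimes\one$ separately.

On the complement of $p_\delta\otimes\one$ we have $u_n=\one$ as soon as $\delta_{n+1}\le\delta$. Since $p_\delta\downarrow p$ as $\delta\downarrow0$, the $W_n$ converge strongly to a unitary on the complement of $p\otimes\one$.

On $p\mathcal H\otimes K$, the unitary $u_n$ acts on the second factor only. It sends $f_n$ to $f_{n+1}$ and $f_{n+1}$ to $-f_n$, and fixes the vectors orthogonal to both. Thus $W_nf_l=-f_{l+1}$ for $l<n$, and $W_nf_n=\Omega$. The strong limit on this subspace is an isometry whose range is $p\mathcal H\otimes\Omega^\perp$.

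\item It follows that $W_n^*(\one-q)\to W^*$ strongly. Hence $i_n(a)(\one-q)\to WR(a)W^*$ strongly. Since $qW=0$, taking adjoints shows that $(\one-q)i_n(a)q\to0$ ultraweakly.

\item For the remaining corner, $W_n^*q=p\otimes f_n\Omega^*$ for $n\ge1$, and so
\[
q\,i_n(a)\,q=\Big(\int|f_n(s)|^2\,k_0(\phi_s(a))\,ds\Big)\otimes\Omega\Omega^*\longrightarrow k_0(a)\otimes\Omega\Omega^*
\]
ultraweakly.

\item The limit therefore exists and equals
\[
i(a)=WR(a)W^*+k_0(a)\otimes\Omega\Omega^*.
\]
This is a normal unital $*$-homomorphism. Since $\E(x)=\E(qxq)$, we have $\E(i(a))=\F(k_0(a))=a$. Lemma \ref{lem:sigma} completes the proof.\qedhere
\end{enumerate}
\end{proof}

\subsection{Continuity Properties of the Embedding}

Write $\Delta_t=\sigma_t-\id$. We use the inequality $\|\Delta_t(xy)\|\le\|\Delta_tx\|\|y\|+\|x\|\|\Delta_ty\|$ without comment. The orbit of $x$ is uniformly continuous in norm as soon as $\|\Delta_tx\|\to0$, and the elements with this property form a C$^*$-algebra.

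\begin{proposition}\label{prop:estimate}
Each $i_n(a)$ has a norm-continuous orbit. If $\sum_nm_a(\delta_n)<\infty$, then $i_n(a)\to i(a)$ in norm, and
\begin{equation}\label{eq:upper}
\|\sigma_t(i(a))-i(a)\|\le C\Big(\frac{t}{\delta_1}\|a\|+\sum_{n\ge1}\min\Big(1,\frac t{\delta_{n+1}}\Big)m_a(\delta_n)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $R=R(a)$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:gshift}
\theta_t(g_n)-g_n=\frac1{\delta_{n+1}}\Big(\int_{\delta_{n+1}}^{\delta_{n+1}+t}p_r\,dr-\int_0^tp_r\,dr\Big).
\end{equation}
Also $S_tf_0=f_0$, and $\|S_tf_l-f_l\|\le Ct/\delta_l$ for $l\ge1$. Hence $\|\Delta_tZ_n\|\le Ct/\delta_{n+1}$.

The exponential map is contractive on skew-adjoint elements, so the same bound holds for $\Delta_te^{\lambda Z_n}$ when $-1\le\lambda\le1$. Summing a geometric series gives $\|\Delta_tW_n\|\le Ct/\delta_n$. Since $\Delta_tR=0$, we conclude that $\|\Delta_ti_n(a)\|\le Ct\|a\|/\delta_n$ for $n\ge1$.

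\item Let $n\ge1$. The functions $f_n$ and $f_{n+1}$ are supported in $[\delta_{n+1},2\delta_n]$. Apply Lemma \ref{lem:commutator} for each $r\le\delta_{n+1}$, average over $r$, and use the subadditivity of $m_a$. This gives
\[
\|[R,Z_n]\|\le Cm_a(\delta_n).
\]

\item Let $n\ge1$ and $t\le\delta_{n+1}$. For $v,w\in\{f_n,f_{n+1}\}$ we have
\begin{align*}
\Delta_t(g_n\otimes vw^*)={}&(\theta_t(g_n)-g_n)\otimes(S_tv)(S_tw)^*\\
&+g_n\otimes(S_tv-v)(S_tw)^*+g_n\otimes v(S_tw-w)^*.
\end{align*}
By \eqref{eq:gshift}, the first term involves only projections $p_r$ with $r\le\delta_{n+1}+t$, with total weight at most $2t/\delta_{n+1}$. Its vectors are supported in $[\delta_{n+1}+t,3\delta_n]$.

The other two terms involve only $r\le\delta_{n+1}$, and vectors supported in $[\delta_{n+1},3\delta_n]$. In each of them one vector has norm at most $Ct/\delta_{n+1}$. Lemma \ref{lem:commutator} thus applies to all three terms, and
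\[
\|[R,\Delta_tZ_n]\|\le C\frac t{\delta_{n+1}}m_a(\delta_n).
\]

\item Put $Y_\lambda=W_ne^{-\lambda Z_n}$. Differentiating $Y_\lambda RY_\lambda^*$ in $\lambda$ gives
\[
i_{n+1}(a)-i_n(a)=\int_0^1Y_\lambda\,[R,Z_n]\,Y_\lambda^*\,d\lambda.
\]
By step (2), this has norm at most $Cm_a(\delta_n)$ for $n\ge1$, which proves norm convergence.

Since $\Delta_t[R,Z_n]=[R,\Delta_tZ_n]$, steps (1)--(3) give
\[
\big\|\Delta_t\big(i_{n+1}(a)-i_n(a)\big)\big\|\le C\frac t{\delta_{n+1}}m_a(\delta_n)\qquad(t\le\delta_{n+1}).
\]
For larger $t$ we use the bound $Cm_a(\delta_n)$. Summing over $n\ge1$ and adding the estimate for $\Delta_ti_1(a)$ yields \eqref{eq:upper}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Commutative Case}

When $\A$ is commutative, the errors at different scales do not accumulate. The reason is the Carleson embedding theorem. The next proof uses its Bellman function proof, in the manner of Nazarov and Treil \cite{NazarovTreil}.

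\begin{lemma}\label{lem:carleson}
Let $\A$ be commutative, $a\in\A$, and $\delta>0$. There is an element $z\in\B$ which commutes with every $p_r$ and satisfies $\|k_\delta(a)-z\|\le4m_a(\delta)$.
\end{lemma}

\begin{proof}
Take a partition $0=r_0<\dots<r_N=\delta$, and put $Q_0=p$ and $Q_l=p_{r_l}-p_{r_{l-1}}$. Let
\[
L(a)=\sum_{l=1}^NQ_l\,k_\delta(a)\,p_{r_{l-1}},
\qquad\text{so that}\qquad
k_\delta(a)-\sum_{l=0}^NQ_lk_\delta(a)Q_l=L(a)+L(a^*)^*.
\]
It suffices to prove that $\|L(a)\|\le2m_a(\delta)$. Indeed, we may then take for $z$ an ultraweak cluster point of $\sum_lQ_lk_\delta(a)Q_l$ as the partition is refined. By homogeneity it is enough to show that $m_a(\delta)\le1$ implies $\|L(a)\|\le2$.

Define
\[
a_l=\phi_{\delta-r_l}(a),\quad b_l=\phi_{\delta-r_l}(a^*a)-a_l^*a_l,\quad c_l=\phi_{r_l-r_{l-1}}(a_l^*a_l)-a_{l-1}^*a_{l-1}.
\]
Then $c_l\ge0$, and $0\le b_l\le\one$ by \eqref{eq:variance}. Moreover $\phi_{r_l-r_{l-1}}(b_l)=b_{l-1}-c_l$. Lemma \ref{lem:prelim}(2) gives
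\[
L(a)^*L(a)=\sum_{l=1}^Nk_{r_{l-1}}(c_l).
\]

If $Y$ is positive and invertible and $P$ is a projection, then $Y^{-1}\ge(PYP)^{-1}$, the latter inverse being taken in the corner of $P$. This holds because $Y^{1/2}(PYP)^{-1}Y^{1/2}$ is a projection. Apply it in $p_{r_l}\B p_{r_l}$ with $Y=k_{r_l}(\one+b_l)$ and $P=p_{r_{l-1}}$. Writing $T_l=k_{r_l}((\one+b_l)^{-1})$, we obtain
\[
T_l\ge k_{r_{l-1}}\big((\one+b_{l-1}-c_l)^{-1}\big)\ge T_{l-1}+\tfrac14k_{r_{l-1}}(c_l).
\]
The last step uses commutativity and the inequality $(1+b-c)^{-1}-(1+b)^{-1}\ge c/4$ for $0\le c\le b\le1$. Summing over $l$ gives $L(a)^*L(a)\le4T_N\le4$.
\end{proof}

\begin{proposition}\label{prop:commutative}
If $\A$ is commutative, then for any scale and every Feller element $a$ we have $i_n(a)\to i(a)$ in norm.
\end{proposition}

\begin{proof}
Let $N>n\ge1$ and $\delta=2\delta_n$. Put
\[
Y=u_{N-1}\cdots u_n-\one\in\N,\qquad\Pi=\sum_{l=n}^Np_{\delta_l}\otimes f_lf_l^*.
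\]
Then $\|Y\|\le2$ and $\|i_N(a)-i_n(a)\|=\|[\rho(a),Y]\|$. We have $Y=\Pi Y\Pi$, since $Z_l=\Pi Z_l\Pi$ for $n\le l<N$.

The functions $f_l$ have disjoint supports, contained in $[\delta_l,\delta]$. Lemma \ref{lem:prelim}(3) therefore gives
\[
\|(\rho(a)-k_\delta(a)\otimes\one)\Pi\|\le m_a(\delta),
\]
and likewise with $\Pi$ on the left. If $z$ is as in Lemma \ref{lem:carleson}, then $z\otimes\one$ commutes with $Y$. Hence
\[
\|i_N(a)-i_n(a)\|=\|[\rho(a)-z\otimes\one,Y]\|\le20\,m_a(2\delta_n),
\]
and the sequence $i_n(a)$ is Cauchy.
\end{proof}

\subsection{The Norm-Continuous Theorem}

\begin{theorem}\label{thm:W}
Let $\phi$ be a CP$_0$-semigroup on an arbitrary W$^*$-algebra $\A$. Each of the following properties is attained by some unital strong E$_0$-dilation $(\Aa,i,\E,\sigma)$, with $\Aa$ separable whenever $\A$ is.
\begin{enumerate}
\item For a prescribed norm-separable set $\mathcal S$ of Feller elements, the path $t\mapsto\sigma_t(i(a))$ is norm-continuous for every $a\in\mathcal S$.
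\item For every $a\in\A$ and every $0<\alpha<1$, as $t\to0$,
\[
\|\sigma_t(i(a))-i(a)\|=O(t^\alpha)\quad\Longleftrightarrow\quad m_a(t)=O(t^\alpha).
\]
If $\A$ is commutative, then in addition every Feller element has a norm-continuous path.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the dilation of Proposition \ref{prop:embedding}, which is separable if $\A$ is.

For (1), let $(a_l)$ be dense in $\mathcal S$. Choose a scale with $m_{a_l}(\delta_n)\le2^{-n}$ for $l\le n$. By Proposition \ref{prop:estimate}, each $i(a_l)$ has a norm-continuous orbit. Hence so does every element of $i(\mathcal S)$.

For (2), use the dyadic scale. One implication is \eqref{eq:lower}. The other follows from \eqref{eq:upper}, because
\[
\sum_{n\ge1}\min(1,2^{n+1}t)\,2^{-n\alpha}=O(t^\alpha).
\]
The last assertion follows from Propositions \ref{prop:estimate} and \ref{prop:commutative}.
\end{proof}

Taking $\mathcal S=\emptyset$ and $\A$ separable recovers Gaebler's theorem.

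\section{Continuous C$^*$-Dilations}

\subsection{Introduction}

Now let $\phi$ be a CP$_0$-semigroup on a unital C$^*$-algebra $A$. To use the preceding section we must extend $\phi$ to a W$^*$-algebra, and then check that the retraction brings us back into $A$.

\subsection{Passage to a W$^*$-Algebra and Back}

The semigroup $\phi^{**}$ on $A^{**}$ is usually not ultraweakly continuous. We pass instead to the dual of the Phillips adjoint space, as is done for automorphism groups in \cite{Ikunishi}.

\begin{lemma}\label{lem:extension}
There is a W$^*$-algebra $\A$ containing $A$ unitally, and commutative if $A$ is, to which $\phi$ extends as a CP$_0$-semigroup.
\end{lemma}

\begin{proof}
Let $X$ be the space of all $\ell\in A^*$ with $\|\ell\circ\phi_t-\ell\|\to0$. It is norm-closed and invariant under the adjoint semigroup. It separates the points of $A$, since it contains the averages $\varepsilon^{-1}\int_0^\varepsilon\ell\circ\phi_t\,dt$ of every $\ell\in A^*$.

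Write $\phi_t=V^*\pi(\cdot)V$ in Stinespring form. Then $\|\pi(b)V-Vb\|^2=\|D_t(b)\|$, and so
\[
\|\phi_t(xb)-\phi_t(x)b\|\le\|x\|\,m_b(t)\qquad(x,b\in A).
\]
For $\ell\in X$ it follows that $x\mapsto\ell(xb)$ belongs to $X$. Symmetrically, so does $x\mapsto\ell(bx)$. Thus $X^\perp$ is an ultraweakly closed ideal of $A^{**}$, invariant under $\phi^{**}$, with $A\cap X^\perp=0$.

Take $\A=A^{**}/X^\perp$. Its predual is $X$, so the induced semigroup is ultraweakly continuous.
\end{proof}

We apply Sections 2 and 3 to this $\A$. Let $\B_A$ be the $*$-subalgebra of $\B$ generated by $\kappa(A)$ and the integrals $\int h(s)k_s(a)\,ds$, where $h\in L^1(0,\infty)$ and $a\in A$. Let $\mathfrak D\subset\Aa$ be the linear span of the elements
\[
R(a),\qquad R(a)(y\otimes vw^*)R(b)\qquad(a,b\in A,\ y\in\B_A,\ v,w\in K).
\]

\begin{lemma}\label{lem:range}
The space $\mathfrak D$ is a unital $*$-algebra, and $\E(\mathfrak D)\subset A$.
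\end{lemma}

\begin{proof}\
\begin{enumerate}
\item We first show that $\F(\B_A)\subset A$. Since $\kappa(A)$ commutes with each $k_s(A)$, it is enough to consider the integral of
\[
M(s_1,\dots,s_n)=e\,\theta^\circ_{s_1}(a_1)\cdots\theta^\circ_{s_n}(a_n)\,e\qquad(a_l\in A)
\]
against an integrable function.

Fix an ordering of the distinct positive times $s_l$, and regard the outer factors $e$ as having time $0$. Let $\theta_s^\circ(a)$ be the factor with the largest time, and let $r$ be the larger of the times of its two neighbors. Without changing the product, we may compress this factor by $\theta^\circ_r(e)$. It becomes $\theta^\circ_r(\phi_{s-r}(a))$, which merges with a neighbor.

Repeating this expresses $M$ through products and maps $\phi_{s-r}$, by a formula which depends only on the ordering. Hence $M$ is bounded, $A$-valued, and norm-continuous on each of finitely many open sets which cover almost all of $(0,\infty)^n$. Its integral is a Bochner integral and lies in $A$.

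\item We have $j_s(a)=k_s(a)+(\one-k_s(\one))\kappa(a)$. So for $a\in A$ the slices \eqref{eq:slice} belong to $\B_A$. The identity
\[
(y\otimes vw^*)R(a)(y'\otimes v'w'^*)=y\,\rho_{w,v'}(a)\,y'\otimes vw'^*
\]
shows that $\mathfrak D$ is an algebra, and it is clearly unital and self-adjoint. Finally, $\E(R(a))=\omega(a)\one$, and
\[
\E\big(R(a)(y\otimes vw^*)R(b)\big)=\F\big(\rho_{\Omega,v}(a)\,y\,\rho_{w,\Omega}(b)\big)\in A.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{The C$^*$-Theorem}

\begin{theorem}\label{thm:C}
Let $\phi$ be a point-norm continuous semigroup of unital completely positive maps on a unital C$^*$-algebra $A$. Suppose that one of the following holds:
\begin{enumerate}
\item $A$ is separable;
\item $A$ is commutative;
\item for some scale, the elements with $\sum_nm_a(\delta_n)<\infty$ are dense in $A$.
\end{enumerate}
Then $\phi$ has a unital strong dilation to a point-norm continuous semigroup of unital $*$-endomorphisms of a C$^*$-algebra, which is separable if $A$ is.
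\end{theorem}

Condition (3) holds, for instance, when the domain of the generator contains a dense $*$-subalgebra.

\begin{proof}
As in the proof of Theorem \ref{thm:W}, (1) implies (3). By Propositions \ref{prop:estimate} and \ref{prop:commutative}, in every case there is a scale for which $i_n(a)\to i(a)$ in norm on a dense subset of $A$. The $i_n$ are contractions, so this holds on all of $A$.

Let $\Aa_0$ be the C$^*$-algebra generated by the $\sigma_t(i(a))$ with $t\ge0$ and $a\in A$. It is invariant under $\sigma$, and its generators have norm-continuous orbits. So $\sigma$ restricts to a point-norm continuous semigroup on $\Aa_0$, and $\Aa_0$ is separable if $A$ is.

It remains to show that $\E(\Aa_0)\subset A$. Since $\theta_t(g_n)\in\B_A$, we have $\sigma_t(Z_n)\in\mathfrak D$. The norm closure of $\mathfrak D$ therefore contains $\sigma_t(W_n)$. It then contains $\sigma_t(i_n(a))=\sigma_t(W_n)R(a)\sigma_t(W_n)^*$ for $a\in A$, and hence all of $\Aa_0$. Lemma \ref{lem:range} finishes the proof.
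\end{proof}

\begin{corollary}\label{cor:group}
Under the hypotheses of Theorem \ref{thm:C}, there is a unital dilation $(\mathfrak C,\iota,\E',\alpha)$ of $\phi$ in which $\{\alpha_t\}_{t\in\mathbb R}$ is a point-norm continuous group of automorphisms. The algebra $\mathfrak C$ is separable if $A$ is. The identity $\E'\alpha_t=\phi_t\E'$, $t\geq0$, holds on the C$^*$-algebra generated by $\bigcup_{s\ge0}\alpha_s(\iota(A))$.
\end{corollary}

\begin{proof}
On the bounded uniformly continuous functions $x:\mathbb R\to\Aa_0$, define
\[
(\alpha_tx)(s)=x(s+t),\qquad\iota(a)(s)=\sigma_{\max(s,0)}(i(a)),\qquad\E'(x)=\E(x(0)).
\]
Let $\mathfrak C$ be generated by all translates of $\iota(A)$. If $x$ lies in the algebra generated by the forward translates, then $x(t)=\sigma_t(x(0))$ for $t\ge0$. The assertions follow.
\end{proof}

The last identity cannot be required on all of $\mathfrak C$, since it would force each $\phi_t$ to be surjective.

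\section{Obstructions to Norm Continuity}

\subsection{Introduction}

It is natural to expect Theorem \ref{thm:C} to hold for all unital C$^*$-algebras. We show that it does not.

Lemma \ref{lem:carleson} says that, for commutative $\A$, the operator $k_\delta(a)$ of a Feller element is close to the commutant of the $p_r$. In general, an operator can nearly commute with each member of a chain of projections and still be far from the commutant of the chain. This is the classical unboundedness of triangular truncation \cite{KP}; compare the failure of the operator-valued Carleson theorem in \cite{NPTV}. We build a semigroup which contains many such operators.

\subsection{A Semigroup of Compressions}

Let $H=\mathbb Ce_0\oplus L^2(0,\infty)$, and for $s\ge0$ let $P_s$ be the projection onto $\mathbb Ce_0\oplus L^2(0,s)$. For a bounded family $a=(a_s)_{s\ge0}$ with $a_s\in P_sB(H)P_s$, define
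\[
\nu_a(\delta)=\sup\max\big\{\|a_tP_s-a_s\|,\ \|P_sa_t-a_s\|,\ \|[a_r,P_t-P_s]\|\big\},
\]
where the supremum is over $r\ge0$ and $0\le s\le t\le s+\delta$. Let $A$ be the set of families with $\nu_a(\delta)\to0$ as $\delta\to0$.

The quantity $\nu_a(\delta)$ is a seminorm in $a$, and
\[
\nu_{a^*}=\nu_a,\qquad\nu_a\le2\|a\|,\qquad\nu_{ab}\le\|a\|\nu_b+\|b\|\nu_a.
\]
So $A$ is a C$^*$-algebra under pointwise operations, with unit $(P_s)$. Define
\begin{equation}\label{eq:example}
\phi_u(a)_s=P_s\,a_{s+u}\,P_s.
\end{equation}
For $s\le t$ we have
\[
\phi_u(a)_tP_s-\phi_u(a)_s=P_t(a_{t+u}P_{s+u}-a_{s+u})P_s+[P_t-P_s,a_{s+u}]P_s,
\]
from which $\nu_{\phi_u(a)}\le2\nu_a$. Also $\|\phi_u(a)-a\|\le\nu_a(u)$. Thus $\phi$ is a CP$_0$-semigroup on $A$.

We use two kinds of elements of $A$.
\begin{itemize}
\item A bounded uniformly continuous function $\psi$ on $[0,\infty)$ gives a central element $(\psi(s)P_s)$, also denoted by $\psi$.
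\item Suppose $x\in B(H)$ and $\|[x,P_t-P_s]\|\to0$ uniformly as $t-s\to0$. Then $\hat x=(P_sxP_s)$ belongs to $A$ and is fixed by $\phi$. This applies to every operator of finite rank.
\end{itemize}

\begin{definition}
A \textbf{chain} of length $n\ge4$ is a sequence of unit vectors $y_1,\dots,y_n\in L^2(0,\infty)$ supported in disjoint intervals, listed from left to right. Its \textbf{Hilbert operator} is $T=\sum_{k,l}b_{kl}\,y_ky_l^*$, where
\[
b_{kk}=0,\qquad b_{kl}=\frac1{2L_n|k-l|}\quad(k\ne l),\qquad L_n=1+\frac12+\dots+\frac1n.
\]
\end{definition}

\begin{lemma}\label{lem:hilbert}
A Hilbert operator satisfies
\[
\|T\|\le1,\qquad\sum_{k,l}b_{kl}\ge\frac n2,\qquad\sup_r\|[T,P_r]\|\le\frac\pi{L_n}.
\]
Let $I_n=(2^{-n-1},2^{-n})$, and for each $n\ge4$ let $T_n$ be the Hilbert operator of a chain of length $n$ in $L^2(I_n)$. Then for every $G\subset\{4,5,\dots\}$, the direct sum $T_G=\bigoplus_{n\in G}T_n$ defines an element $\hat T_G\in A$.
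\end{lemma}

\begin{proof}
The row sums of $(b_{kl})$ are at most $1$. The sum of all entries is $n(1-1/L_n)$, and $L_n\ge2$.

Given $r$, there is an index $c$ with $P_ry_l=y_l$ for $l<c$ and $P_ry_l=0$ for $l>c$. Hence $\|[T,P_r]\|=\|(\one-P_r)TP_r\|$ is at most the norm of the matrix $(b_{kl})_{k\ge c\ge l}$. Its entries are dominated by $L_n^{-1}((k-c)+(c-l)+1)^{-1}$, so Hilbert's inequality gives the third bound.

Finally, $[T_G,P_t-P_s]$ is the direct sum of the operators $[T_n,P_t-P_s]$. Each of these tends to zero uniformly as $t-s\to0$, and the $n$th has norm at most $2\pi/L_n$.
\end{proof}

\subsection{Nonexistence of Continuous Dilations}

Let $(\Aa,i,\E,\sigma)$ be any dilation of $(A,\phi)$. Let $(\pi,\mathcal K,\xi)$ be the GNS triple of the positive functional $x\mapsto\la e_0,\E(x)_0e_0\ra$, and put $\pi_t=\pi\circ\sigma_t\circ i$. Then
\begin{equation}\label{eq:path}
\la\xi,\pi_t(a)\xi\ra=\la e_0,a_te_0\ra\qquad(a\in A).
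\end{equation}
In particular $\|\pi_t(a)\xi\|=\|a_te_0\|$. For $y\in H$ write
\[
X_y=\widehat{e_0y^*}\in A,\qquad V_ty=\pi_t(X_y^*)\xi.
\]
The preceding identity shows that $V_t:H\to\mathcal K$ is linear and satisfies
\begin{equation}\label{eq:intertwine}
\|V_ty\|=\|P_ty\|,\qquad\pi_t(a)V_t=V_ta_t.
\end{equation}
We also note that $X_y^*X_{y'}=\widehat{yy'^*}$.

\begin{theorem}\label{thm:no}
No family of $*$-homomorphisms $\pi_t:A\to B(\mathcal K)$, $0\le t\le1$, which satisfies \eqref{eq:path} is point-norm continuous. Consequently the CP$_0$-semigroup \eqref{eq:example} has no point-norm continuous dilation, whether or not we require it to be unital or strong.
\end{theorem}

\begin{proof}
Suppose that such a family is point-norm continuous. Then $t\mapsto V_ty$ is continuous for each $y$. We reach a contradiction in four steps.
\begin{enumerate}
\item \emph{There is an $n\ge4$ such that $\|\pi_s(\hat T)-\pi_t(\hat T)\|\le\frac1{200}$ for all $s,t\in I_n$ and all Hilbert operators $T$ of chains of length $n$ in $L^2(I_n)$.}

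Otherwise, for each $n\ge4$ choose $T_n$, times $s_n,t_n\in I_n$, and a norm-one functional $\ell_n$ on $B(\mathcal K)$ with
\[
\big|\ell_n\big(\pi_{s_n}(\hat T_n)-\pi_{t_n}(\hat T_n)\big)\big|>\tfrac1{200}.
\]
By Lemma \ref{lem:hilbert}, the formula
\[
\mu_n(G)=\ell_n\big(\pi_{s_n}(\hat T_G)-\pi_{t_n}(\hat T_G)\big)
\]
defines bounded finitely additive measures. Continuity at $0$ gives $\mu_n(G)\to0$ for every $G$. Phillips's lemma then gives $\mu_n(\{n\})\to0$, a contradiction. We fix such an $n$ from now on.

\item \emph{Let $s,t\in I_n$, let $y_1,\dots,y_n$ be a chain in $L^2(I_n\cap(0,t))$, and put $v_l=\pi_s(X_{y_l})V_ty_l$. Then}
\begin{equation}\label{eq:correlated}
\sum_{k,l}b_{kl}\re\la v_k,v_l\ra\ge\frac{99}{100}\sum_{k,l}b_{kl}.
\end{equation}

Take unimodular scalars $\lambda_1,\dots,\lambda_n$. Let $T$ be the Hilbert operator of the chain $(\lambda_ly_l)$, and put $y=\sum_l\lambda_ly_l$. By \eqref{eq:intertwine},
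\[
\la V_ty,\pi_t(\hat T)V_ty\ra=\sum_{k,l}b_{kl}.
\]
By step (1), replacing $\pi_t$ with $\pi_s$ changes this number by at most $n/200\le\frac1{100}\sum b_{kl}$.

Now $\hat T=\sum b_{kl}\lambda_k\bar\lambda_lX_{y_k}^*X_{y_l}$, and $b_{kk}=0$. So the average of $\la V_ty,\pi_s(\hat T)V_ty\ra$ over independent, uniformly distributed $\lambda_l$ is $\sum b_{kl}\la v_k,v_l\ra$. This proves \eqref{eq:correlated}.

\item \emph{There is a nonempty open interval $J\subset I_n$ such that $\|V_ty-V_{t'}y\|\le\frac12$ whenever $t,t'\in J$ and $y$ is a unit vector in $L^2(J\cap(0,\min(t,t')))$.}

Suppose not, and fix $s\in I_n$. Starting from $J_0=I_n$, we recursively construct open intervals $J_l$, unit vectors $y_l$, and vectors $v_l'$ of norm at most one.

Given $J_{l-1}$, choose $t,t'\in J_{l-1}$ and $y_l$ violating the assertion for that interval. The parallelogram law gives
\[
\big\|\tfrac12(V_ty_l+V_{t'}y_l)\big\|\le\tfrac{31}{32}.
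\]
Hence for at least one choice of $t_l\in\{t,t'\}$, the vector $v_l'=\pi_s(X_{y_l})V_{t_l}y_l$ satisfies
\[
\sum_{k<l}b_{kl}\re\la v_k',v_l'\ra\le\frac{31}{32}\sum_{k<l}b_{kl}.
\]
Let $J_l\subset J_{l-1}$ be an open interval with left endpoint $t_l$, so short that $\|V_ry_l-V_{t_l}y_l\|\le\frac1{200}$ for all $r\in J_l$.

The vectors $y_1,\dots,y_n$ form a chain lying to the left of $J_n$. For $t\in J_n$, the vectors $v_l$ of step (2) are within $\frac1{200}$ of the $v_l'$. So the left side of \eqref{eq:correlated} is at most $(\frac{31}{32}+\frac1{100})\sum b_{kl}$. This is a contradiction.

\item Fix $s<t$ in $J$. We now construct a chain from right to left, beginning with $t_n=t$.

Given $t_l>s$, choose $r_l\in(s,t_l)$ and a unit vector $y_l\in L^2(r_l,t_l)$. Choose also a continuous function $0\le\psi_l\le1$ which equals $1$ on $[r_l,\infty)$ and vanishes near $s$. Then choose $t_{l-1}\in(s,r_l)$ so close to $s$ that, for all $l'\ge l$,
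\[
\psi_{l'}(t_{l-1})=0,\qquad\|\pi_s(\psi_{l'})-\pi_{t_{l-1}}(\psi_{l'})\|\le\tfrac14.
\]

Let $k<l$. By \eqref{eq:intertwine} we have $\pi_{t_k}(\psi_l)V_{t_k}y_k=0$, and by step (3) we have $\|V_ty_k-V_{t_k}y_k\|\le\frac12$. Therefore $\|\pi_s(\psi_l)V_ty_k\|\le\frac34$. Since $\psi_l$ is central and $\psi_lX_{y_l}=X_{y_l}$,
\[
|\la v_k,v_l\ra|=\big|\la\pi_s(X_{y_k})\pi_s(\psi_l)V_ty_k,\ v_l\ra\big|\le\tfrac34.
\]
This contradicts \eqref{eq:correlated}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Formula \eqref{eq:example} also defines a CP$_0$-semigroup on the separable W$^*$-algebra $\A=\int^\oplus B(P_sH)\,ds$. Elements of $A$ are strongly right-continuous families, so $A$ embeds in $\A$, and its elements are Feller there. Extend the state $a\mapsto\la e_0,a_0e_0\ra$ from $A$ to $\A$ by the Hahn--Banach theorem. Any dilation of $\A$ then yields a family satisfying \eqref{eq:path}. So in Theorem \ref{thm:W}(1) one cannot take $\mathcal S$ to be the set of all Feller elements, even when $\A$ is separable.
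\end{remark}

\subsection{Covariant Filtrations}

Sauvageot's dilation carries a \textbf{covariant filtration} \cite{Sauvageot}, \cite[Chapter 6]{Gthesis}. This is a family of conditional expectations $E_t$ on $\Aa$ such that
\[
E_0=i\circ\E,\qquad E_sE_t=E_tE_s=E_s\quad(s\le t),\qquad\sigma_sE_t=E_{t+s}\sigma_s.
\]
Our construction does not provide one, and the example shows that this is unavoidable.

Fix one direct sum $T=\bigoplus_{n\ge4}T_n$ as in Lemma \ref{lem:hilbert}. Let $A_1$ be the smallest unital $\phi$-invariant C$^*$-subalgebra of $A$ containing $\hat T$ and $\hat x$ for every $x$ of finite rank. It is separable, so Theorem \ref{thm:C} applies to it.

\begin{proposition}\label{prop:filtration}
No point-norm continuous unital dilation of $(A_1,\phi)$ has a covariant filtration.
\end{proposition}

\begin{proof}
Suppose a unital dilation has a covariant filtration, and define $\pi$, $\xi$, $\pi_t$, $V_t$ as before. Since $\E E_r=\E$, the formula $F_r\pi(x)\xi=\pi(E_r(x))\xi$ defines increasing projections $F_r$ which commute with $\pi_0(A_1)$. For $r\le t$, covariance gives
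\[
E_r\sigma_ti=\sigma_rE_0\sigma_{t-r}i=\sigma_ri\,\phi_{t-r}.
\]
The elements $X_y^*$ are fixed by $\phi$, so $F_rV_t=V_r$.

Let $y_1,\dots,y_n$ be the chain defining $T_n$, and let $t=2^{-n}$. Choose $r_0<\dots<r_n\le t$ with $y_l\in L^2(r_{l-1},r_l)$. Then
\[
(F_{r_l}-F_{r_{l-1}})V_ty_l=V_{r_l}y_l
\]
is a unit vector, so $V_ty_l$ lies in the range of $F_{r_l}-F_{r_{l-1}}$.

With respect to the orthonormal vectors $V_ty_l$, the matrix of $\pi_0(\hat T)$ is therefore diagonal. The matrix of $\pi_t(\hat T)$ is $(b_{kl})$, which has zero diagonal and norm at least $\frac12$. Deleting the diagonal of a matrix at most doubles its norm. Hence $\|\pi_t(\hat T)-\pi_0(\hat T)\|\ge\frac14$ for every $t=2^{-n}$ with $n\ge4$, and the dilation is not point-norm continuous.
\end{proof}

\begin{remark}
Proposition \ref{prop:filtration} concerns the norm topology only. It leaves open the question of \cite[\S6.5]{Gthesis}, whether Sauvageot's filtration extends to normal conditional expectations on Gaebler's W$^*$-dilation.
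\end{remark}

\end{document}
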